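\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
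\newcommand{\RG}{R\Gamma}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\title{On the integral motives of moduli of bundles and Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the motive of the moduli space of stable Higgs bundles of coprime rank and degree on a complex curve is independent of the degree, with coefficients in any field or local ring. This was known for rational coefficients. Along the way, we show that homologically trivial tautological correspondences between symmetric products of a curve are nilpotent over $\ZZ$, and that the motives they define are determined by tilting modules of the symplectic group. As applications, we obtain integral Chow--K\"unneth decompositions for moduli of stable bundles, and decompose the integral motive in rank two into symmetric powers of the curve.
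\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$ with Jacobian $J$, and let $n\ge1$ and $d$ be coprime integers. Write $\cM(n,d)$ for the moduli space of stable Higgs bundles of rank $n$ and degree $d$, and $\cN(n,d)$ for that of stable vector bundles. For $L\in\Pic^d(C)$, let $\cN_L(n)\subset\cN(n,d)$ be the locus of bundles with determinant $L$. Twisting and dualizing identify $\cM(n,d)$ with $\cM(n,d')$ when $d'\equiv\pm d \bmod n$. Many invariants of $\cM(n,d)$ do not depend on $d$ at all, a phenomenon called \emph{$\chi$-independence}.

For Betti and Hodge numbers, $\chi$-independence is due to Mellit \cite{Me} and Groechenig--Wyss--Ziegler \cite{GWZ}; see \cite{DHKSV} for a recent treatment of rational cohomology by Hecke operators. Hoskins and Pepin Lehalleur \cite[Theorem 1.2]{HP2} lifted it to Voevodsky motives:
\begin{equation}\label{eqn:HP}
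M(\cM(n,d))\simeq M(\cM(n,d'))\qquad\text{in }\DM(\CC,\QQ).
\end{equation}
Their proof uses conservativity of the Betti realization on motives of abelian type. This rests on Kimura's nilpotence theorem \cite{Ki}, which requires rational coefficients. Integral results are available for topological invariants, such as the complex $K$-theory studied by Groechenig--Shen \cite{GS}. Neither kind of result controls the torsion in the Chow groups, or the Chow groups modulo $p$.

We prove motivic $\chi$-independence at every prime:

\begin{theoremstar}[See Theorem \ref{thm:main}]
Let $d$ and $d'$ be coprime to $n$. Let $R$ be a commutative ring in which all but finitely many primes are invertible, for instance a field, a local ring, or $\ZZ/m$ with $m\geq 2$. Then
$$M(\cM(n,d))\simeq M(\cM(n,d'))\qquad\text{in }\DM(\CC,R).$$
\end{theoremstar}

In particular $\CH^i(\cM(n,d))\otimes\ZZ_{(p)}$ is independent of $d$ for every $i$ and every prime $p$, including the primes dividing $n$. The same holds for all motivic cohomology groups. The theorem does not cover $R=\ZZ$: we do not show that the isomorphisms at all primes come from a single one.

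The proof replaces Kimura's theorem by a structure theorem over $\ZZ$. In \S\ref{sec:taut} we define a category $\cT$ of \emph{tautological motives}, cut out from products of symmetric powers of $C$ by a restricted class of integral correspondences. The cohomology of such a motive is a graded representation of the group scheme $G=\Sp(H^1(C,\ZZ))$.

\begin{theoremstar}[See Theorems \ref{thm:nil}, \ref{thm:full}, \ref{thm:chains} and \ref{thm:fixeddet}]
For $A,B\in\cT$, every graded $G$-homomorphism $H^*(A,\ZZ)\to H^*(B,\ZZ)$ is induced by a morphism in $\cT$, and the homologically trivial elements of $\End_\cT(A)$ form a nilpotent ideal. The integral motives of $\cM(n,d)$, $\cN(n,d)$ and $\cN_L(n)$ belong to $\cT$.
\end{theoremstar}

Thus these motives are determined by their cohomology lattices. The lattices are tilting modules, so at each prime they are determined by their characters, which can be read off from rational statements such as \eqref{eqn:HP}. With rational coefficients, the passage from representations to motives goes back to O'Sullivan \cite{OS}, and Fu--Hoskins--Pepin Lehalleur \cite{FHP1,FHP2} lift identities of virtual motives to isomorphisms.

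\subsection*{Applications}
The structure theorem also gives the following, for every curve $C$.
\begin{enumerate}
\item \emph{Fixed determinant, \S\ref{sec:fixeddet}.} In every rank, $\cN(n,d)$ and $\cN_L(n)$ have Chow--K\"unneth decompositions with integer coefficients, and $\fh(\cN(n,d))\simeq\fh(J)\otimes\fh(\cN_L(n))$ as integral Chow motives. The rational isomorphism is \cite[Theorem 1.1]{FHP1}.

\item \emph{Ranks two and three, \S\ref{sec:lowrank}.} There is an isomorphism of integral Chow motives
\begin{equation}\label{eqn:rank2}
\fh(\cN_L(2))\simeq\fh(C^{(g-1)})(g-1)\oplus\bigoplus_{i=0}^{g-2}\Big(\fh(C^{(i)})(i)\oplus\fh(C^{(i)})(3g-3-2i)\Big).
\end{equation}
For virtual motives see \cite{dB,Lee,BGM}, and for rational motives \cite{FHP1}. The integral question was raised in \cite{Ji}. We also show that the rank three formula of \cite{GL,FHP2} holds at every prime.
\end{enumerate}

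\subsection*{Convention}
We work over $\CC$. Chow groups, cohomology and Chow motives have integer coefficients unless stated otherwise. The functor $\fh$ is contravariant, and $(i)$ denotes tensoring with the $i$-th power of the Lefschetz motive, so that
$$\Hom(\fh(X)(i),\fh(Y)(j))=\CH^{\dim X+i-j}(X\times Y).$$
We fix a point $x\in C$ and write $K$ for the canonical bundle. For a sheaf $W$ on $C\times S$, we write $\RG(W)$ for the class of its derived pushforward in $K_0(S)$. Note that $W|_{x\times S}=\RG(W)-\RG(W(-x))$. Chow groups of quotient stacks are those of \cite{EG}.

\section{Preliminaries}

\subsection{Tilting lattices}\label{sec:tilting}
Let $V=H^1(C,\ZZ)$, let $\theta\in\ext^2V$ be the symplectic class, and let $G=\Sp(V)$. A \emph{$G$-lattice} is a $G$-module which is free of finite rank over $\ZZ$. An additive map of $G$-lattices is equivariant if it is so over $\QQ$. We use two facts about finite-dimensional $G$-modules over $\overline\FF_p$, for any $p$. Recall that a module is \emph{tilting} if it and its dual have good filtrations.

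\begin{enumerate}
\item[(R1)] (\cite[II.4, II.E]{Ja}.) A tilting module is determined by its character. Modules with a good filtration are closed under extensions, tensor products, and cokernels of injections. If $P^\vee$ and $P'$ have good filtrations, then $\Ext^1_G(P,P')=0$, and $\dim\Hom_G(P,P')$ is computed from the characters as in characteristic zero.

\item[(R2)] (Howe duality, \cite{AR}.) The module $(\ext V)^{\otimes s}=\ext(V^{\oplus s})$ is tilting, and its endomorphism algebra is the image of the hyperalgebra of the commuting group $\Sp_{2s}$. Hence this algebra is generated by the projections to the summands $\bigotimes_i\ext^{k_i}V$, the divided powers of the root operators of $\mathfrak{gl}_s$, and the divided powers of multiplication and contraction by $\theta$ in one factor.
\end{enumerate}

We call a $G$-lattice \emph{tilting} if all its reductions modulo primes are. For tilting lattices $P,P'$ we have
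\begin{equation}\label{eqn:basechange}
\Hom_G(P,P')\otimes\FF_p=\Hom_G(P/p,P'/p),
\end{equation}
because the natural map is injective and the dimensions agree by (R1).

\begin{lemma}\label{lem:genus}
Let $P,P'$ be tilting lattices with $P_\QQ\simeq P'_\QQ$.
\begin{enumerate}
\item For any finite set $\Sigma$ of primes, there is an injective $G$-homomorphism $P\to P'$ whose cokernel has finite order prime to $\Sigma$.
\item Suppose $P$ is a direct sum of lattices $\ext^kV$ with $k\le g$, in which $\ext^{k-2}V$ occurs whenever $k\geq 2$ and $\ext^kV$ does. Then $P\simeq P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $p$, the reductions are isomorphic over $\overline\FF_p$ by (R1), hence over $\FF_p$ by the Noether--Deuring theorem. We may take $\Sigma$ nonempty, and then (1) follows from \eqref{eqn:basechange} and the Chinese remainder theorem.

For (2), identify $P'_\QQ$ with $P_\QQ$. The representation $\ext^kV_\QQ$ is the sum of its primitive parts of degrees $k,k-2,\dots$, which are absolutely irreducible and pairwise distinct. So the automorphism group of $P_\QQ$ is $\Gamma=\prod_k\mathrm{GL}_{m_k}$, with one factor for each $k$ that occurs in $P$. Let $\Gamma_0=\prod_p\Aut_G(P\otimes\ZZ_p)$, an open subgroup of the finite adelic group $\Gamma(\Aff_f)$. By (1), $P'=\gamma P$ for some $\gamma\in\Gamma(\Aff_f)$.

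Scaling one copy of $\ext^kV$ by $u\in\widehat\ZZ^\times$ has determinant $u$ in the $k$-th factor of $\Gamma$, and $1$ in the higher factors. So $\det\colon\Gamma_0\to\prod_k\widehat\ZZ^\times$ is onto. Since $\Aff_f^\times=\QQ^\times\widehat\ZZ^\times$, the double coset $\Gamma(\QQ)\gamma\Gamma_0$ meets $\prod_k\mathrm{SL}_{m_k}(\Aff_f)$. By strong approximation it is the trivial double coset.
\end{proof}

\subsection{Permutation modules}
For a composition $\mu$ of $k$, let $M^\mu=\ZZ[\fS_k/\fS_\mu]$, where $\fS_\mu$ is the Young subgroup. Let $U=H^0(C,K)$, a vector space of dimension $g$.

\begin{lemma}\label{lem:schur}
If $w\in\Hom_{\fS_k}(M^\mu,M^\nu)$ is killed by the functor $\Hom_{\fS_k}(-,U^{\otimes k}\otimes\mathrm{sgn})$, then $w$ is a sum of homomorphisms which factor through modules $M^\lambda$ with $\lambda_1>g$.
\end{lemma}

\begin{proof}
By Green \cite{Gr}, the standard codeterminants form a $\ZZ$-basis of $\Hom_{\fS_k}(M^\mu,M^\nu)$. They are indexed by a partition $\lambda$ and two semistandard tableaux of shape $\lambda$ and contents $\mu,\nu$, and those of shape $\lambda$ factor through $M^\lambda$. Those with $\lambda_1>g$ are killed by the functor, as $\ext^{\lambda_1}U=0$.

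The Specht module $S^\lambda$ occurs in $U^{\otimes k}\otimes\mathrm{sgn}$ exactly when $\lambda_1\le g$. By Young's rule, the rank of the kernel therefore equals the number of basis elements with $\lambda_1>g$. Being part of a $\ZZ$-basis, these elements span the kernel.
\end{proof}

\subsection{Chains}\label{sec:chains}
References for this subsection are \cite{AGS} and \cite[\S2]{HP1}. A \emph{chain} $E$ consists of vector bundles $E_0,\dots,E_l$ and maps $\phi_j\colon E_{j-1}\to E_j\otimes K$. Its rank, degree, slope and cohomology are those of $\bigoplus E_j$, and stability is defined by slopes of subchains. A chain is semistable if and only if the associated Higgs bundle is. Its \emph{type} is the list of ranks and degrees of the $E_j$.

The fixed locus of $\Gm$ on $\cM(n,d)$ is a finite disjoint union of moduli spaces $F$ of stable chains of given types, with all $E_j\ne0$. The case $l=0$ is $F=\cN(n,d)$. Each $F$ is smooth and projective. By the motivic Bia{\l}ynicki-Birula decomposition \cite[Theorem A.4]{HP1}, the object $M(\cM(n,d))$ of $\DM(\CC,\ZZ)$ corresponds to the Chow motive
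\begin{equation}\label{eqn:BB}
\fh(\cM(n,d)):=\bigoplus_F\fh(F)(c_F),
\end{equation}
where $c_F$ depends only on $g$ and the type.

Since $n$ and $d$ are coprime, there are integers $a,b$ such that, for any family $E$ of chains of the given type, scalars act with weight one on $\delta(E)=(\det\RG(E))^a\otimes(\det E|_x)^b$. Put $\overline E=E\otimes\delta(E)^{-1}$. This is unchanged if $E$ is twisted by a line bundle from the base, so it descends to a universal chain $\cE$ on $C\times F$.

The next lemma is the argument of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Be}.

\begin{lemma}\label{lem:diagonal}
Let $\cE,\cE'$ be the two universal chains on $C\times F\times F$. Then
$$[\Delta_F]=c_{\dim F}\Big(\sum_j\RG(\cE_{j-1}^\vee\otimes\cE'_j\otimes K)-\sum_j\RG(\cE_j^\vee\otimes\cE'_j)\Big).$$
\end{lemma}

\begin{proof}
For $E,E'\in F$, consider the complex $\bigoplus E_j^\vee\otimes E'_j\to\bigoplus E_{j-1}^\vee\otimes E'_j\otimes K$ with differential $f\mapsto\phi'f-f\phi$. Its hypercohomology $\mathbb H^0$ is $\Hom(E,E')$. By Serre duality, $\mathbb H^2$ is dual to the space of maps of Higgs bundles $E'\to E$ which lower the index $j$ by one. Such a map kills $E'_0$, so it vanishes by stability.

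The derived pushforward of the universal complex is therefore a map $A\to B$ of vector bundles on $F\times F$. Its kernel is one-dimensional on the diagonal and zero elsewhere. Its degeneracy scheme parametrizes pairs of families which are isomorphic up to a line bundle from the base, so it is $\Delta_F$ as a scheme. Since the tangent space of $F$ is $\mathbb H^1$, we have $\dim F=\operatorname{rank}B-\operatorname{rank}A+1$. Now apply the Porteous formula.
\end{proof}

The vanishing of $\mathbb H^2$ also shows that, over a family of pointed curves, the spaces $F$ form a smooth projective family.

\section{Tautological motives}\label{sec:taut}

\subsection{Tautological classes}
A \emph{symmetric product} is a variety $X_\mu=\prod_iC^{(\mu_i)}$. It carries universal divisors $\cD_i\subset C\times X_\mu$. An \emph{addition map} is a finite morphism
$$f\colon X_\nu\to X_\mu,\qquad(D'_j)_j\mapsto\Big(\sum_ja_{ij}D'_j\Big)_i,$$
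where $(a_{ij})$ is a matrix of nonnegative integers with no zero column. Diagonal embeddings are examples.

We first single out the classes which depend only on an infinitesimal neighbourhood of the divisors. Fix integers $e_i\ge2$. To a tuple of divisors $(D_i)$ on a smooth curve, attach the finite scheme $Z=\sum e_iD_i$. Let $\fD(\mu,e)$ be the quotient of $\prod_i\Sym^{\mu_i}\Aff^1$ by the groupoid whose arrows are the isomorphisms $Z\simeq Z'$ taking each $D_i$ to $D'_i$.

An arrow with source $(D_i)$ is the same as a generator $z$ of the algebra $\cO_Z$. Indeed, $z$ embeds $Z$ in $\Aff^1$, with image $\sum e_i\,z(D_i)$ by multiplicativity of characteristic polynomials. So the groupoid is smooth, and $\fD(\mu,e)$ is a smooth stack. It is a quotient stack, because automorphisms act faithfully on the vector bundle $\cO_Z$.

Choosing generators locally defines a classifying map $X_\mu\to\fD(\mu,e)$. As $e_i\ge2$, a generator extends to an isomorphism between the formal neighbourhoods of $Z$ in $C$ and in $\Aff^1$. Transporting divisors along this isomorphism shows two things. First, the classifying map is smooth. Second, an addition map $f$ is the base change of a finite representable map
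\begin{equation}\label{eqn:stackmap}
\fD(\nu,e')\to\fD(\mu,e),\qquad e'_j=\sum_ie_ia_{ij}.
\end{equation}

A class in $\CH^*(X_\mu)$ is \emph{local} if it is pulled back from some $\fD(\mu,e)$. We may always increase $e$. So local classes form a subring, stable under pullback by projections and addition maps, and under pushforward by addition maps. A class is \emph{basic} if it has the form $f_*(\prod_j\gamma_j)$, where $f$ is an addition map and $\prod_j\gamma_j$ is an external product of local classes on the factors $C^{(\nu_j)}$.

\begin{lemma}\label{lem:basic}
The local classes are exactly the sums of basic classes.
\end{lemma}

\begin{proof}
Basic classes are local by the above. For the converse, note that $\fD(\mu,e)$ has finitely many points. A point is specified by the distinct nonzero multiplicity vectors $(a_{ij})_i$ of the tuple $(D_i)$, and by the number $\nu_j$ of points of the curve at which the $j$-th vector occurs. The corresponding map \eqref{eqn:stackmap} has image the closure of this point. The preimage of the point is the open locus where the $D'_j$ are reduced and disjoint, and this locus maps isomorphically onto the residual gerbe. The gerbe is thus $\prod_jBH_j$, where $BH_j$ is the open point of $\fD(\nu_j,e'_j)$. The group $H_j$ is the semidirect product of $\Gm\wr\fS_{\nu_j}$ and a unipotent group, and the latter does not affect Chow groups.

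We claim that $\CH^*(\prod_jBH_j)$ is spanned by external products. It suffices to check this after localizing at each prime $p$. Replacing $\fS_{\nu_j}$ by a Sylow $p$-subgroup gives a subgroup of index prime to $p$, which is a product of iterated wreath products of $\Gm$ with copies of $\ZZ/p$. The classifying spaces of these groups satisfy the Chow K\"unneth formula \cite[Lemma 2.12]{To}. The transfer is $p$-locally surjective and preserves external products, which proves the claim.

Now take a class supported on the closure of a point. Its restriction to the gerbe is a sum of external products, and each factor extends to $\fD(\nu_j,e'_j)$. Subtracting the pushforwards of the products of these extensions leaves a class supported on the boundary. We conclude by Noetherian induction and flat base change to $X_\mu$.
\end{proof}

For a symmetric product $X$, a class in $\CH^*(X)$ is \emph{tautological} if it is the restriction of a local class on some $X\times C^r$ to a fibre $X\times\{(x_1,\dots,x_r)\}$. These classes form a graded subring $\cR(X)$. The group $G_\QQ$ acts on $H^*(X,\QQ)$ through the identification $H^*(C^{(m)},\QQ)=\Sym^mH^*(C,\QQ)$.

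\begin{proposition}\label{prop:taut}
\begin{enumerate}
\item Tautological classes are preserved by pullback and pushforward along projections and addition maps.
\item For $L\in\Pic(C)$ and $a_i\in\ZZ$, the Chern classes of $\RG(L(\sum a_i\cD_i))$ are tautological.
\item The cohomology class of a tautological class is $G$-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), only pushforward along a projection remains to be checked. It takes a basic class to a multiple of a basic class: each $\gamma_j$ whose column becomes zero is replaced by its degree. Apply Lemma \ref{lem:basic}.

For (2), by adding factors $C$ we may assume that the line bundle is $\cO(A-B)$, with $A$ and $B$ nonnegative combinations of the $\cD_i$. Then
$$\RG(\cO(A-B))=\RG(\cO)+\RG(\cO(A)|_A)-\RG(\cO(A)|_B).$$
The $\cO_B$-module $\cO(A)|_B$ is dual to $I_A/I_AI_B$, and similarly for $\cO(A)|_A$. So both are defined on $\fD(\mu,e)$ for large $e$.

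For (3), classifying maps exist over any family of curves. So local classes are invariant under the mapping class group, whose image $G(\ZZ)$ is Zariski dense in $G_\QQ$.
\end{proof}

By (1), tautological correspondences contain the diagonals and are closed under composition. Let $\cT$ be the category whose objects are the images of tautological idempotents on finite sums of motives $\fh(X_\mu)(i)$, and whose morphisms are tautological correspondences. It is a tensor subcategory of integral Chow motives, which is not required to be full. Let $\cI$ be the ideal of morphisms which are zero on cohomology. Recall that $H^*(X_\mu)$ is torsion-free \cite{Mac}.

\subsection{Nilpotence}
We first remove the symmetric powers of degree greater than $g$. The following is a weak form of the integral decomposition of these powers in \cite{Ji}. We give a proof which shows that the correspondences are tautological.

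\begin{lemma}\label{lem:large}
The motive $\fh(J)$ belongs to $\cT$. Pullback and pushforward along the Abel--Jacobi maps, and along the diagonal and the group law of $J$, are morphisms in $\cT$. For every $m$, the identity of $\fh(C^{(m)})$ factors in $\cT$ through a sum of twists of $\fh(C^{(g)})$.
\end{lemma}

\begin{proof}
Let $\pi\colon C^{(m)}\to J$ and $a\colon C^{(g)}\to J$ be the Abel--Jacobi maps based at $x$. Let $\cP$ be the Poincar\'e bundle normalized at $x$. Then $\pi^*\cP=\cO(\cD-mx)\otimes\cO(-\xi)$, where $\xi=c_1(\cO(\cD)|_x)$. By Lemma \ref{lem:diagonal} in rank one, $[\Delta_J]=c_g(-\RG(\cP^\vee\otimes\cP'))$. So the pullbacks of $[\Delta_J]$ along sums of Abel--Jacobi maps are tautological. Since $a$ is birational, $a_*a^*=1$, and $\fh(J)$ is the image of the tautological idempotent $a^*a_*$. This gives the first two assertions.

The diagonal of $C^{(m)}$ is the zero scheme of the canonical section of the bundle $\RG(\cO(\cD')|_\cD)$, which has rank $m$. Hence
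$$[\Delta_{C^{(m)}}]=c_m\big(\RG(\cO(\cD'))-\RG(\cO(\cD'-\cD))\big).$$
The second term is pulled back from $J\times J$, up to a twist by $\cO(\xi'-\xi)$. Expanding, we write the identity as a sum of composites $\alpha'\circ\pi^*\circ\beta\circ\pi_*\circ\alpha$. Here $\alpha$ and $\alpha'$ are multiplications by tautological classes, and $\beta$ is a polynomial in the Chern classes of $\RG(\cP^\vee\otimes\cP')$. Each composite factors in $\cT$ through a twist of $\fh(J)$, hence through a twist of $\fh(C^{(g)})$.
\end{proof}

\begin{theorem}\label{thm:nil}
For every $A\in\cT$, the ideal $\cI(A,A)\subset\End_\cT(A)$ is nilpotent.
\end{theorem}

\begin{proof}
Consider the objects $\fh(X_\mu)(i)$ with $\dim X_\mu\le k$. We show by induction that there is $N_k$ such that every composite of $N_k$ morphisms in $\cI$ between such objects vanishes. We can take $N_0=1$.

Let $\cJ$ be the ideal of morphisms which factor in $\cT$ through sums of twists of symmetric products of dimension less than $k$. It suffices to show that any composite of $k+1$ morphisms in $\cI$ lies in $\cJ$. Indeed, take $2N_{k-1}+1$ consecutive such composites and factor those in odd positions. The product then contains $N_{k-1}$ consecutive morphisms in $\cI$ between objects of lower dimension, so it vanishes.

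We may therefore assume that all the symmetric products involved have dimension $k$. Let $u\colon\fh(X_\mu)(i)\to\fh(X_\nu)(i')$ lie in $\cI$. It is a cycle of dimension $k-i+i'$. A composite of $k+1$ morphisms with $i>i'$ has negative dimension and is zero. So it is enough to prove that
\begin{equation}\label{eqn:claim}
i\le i'\quad\Longrightarrow\quad u\in\cJ.
\end{equation}

By Lemma \ref{lem:basic}, $u$ is a sum of restrictions of basic classes $f_*(\prod\gamma_j)$ on $X_\mu\times X_\nu\times C^r$. Fix one term, and write the source of $f$ as $Y_0\times Y_1\times Y_2$. Here $Y_0$ collects the factors which contribute to both $X_\mu$ and $X_\nu$, $Y_1$ those which do not contribute to $X_\nu$, and $Y_2$ the rest. Each coordinate of $C^r$ receives a contribution from exactly one factor. So the term is the composite of two tautological correspondences, one from $X_\mu$ to $Y_0$ defined by $Y_0\times Y_1$, and one from $Y_0$ to $X_\nu$ defined by $Y_0\times Y_2$.

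If $\dim Y_0<k$, the term lies in $\cJ$. Otherwise the divisors of $Y_0$ exhaust both sides, each with multiplicity one. The term is then supported on $X_\mu\times_{C^{(k)}}X_\nu$, which has dimension $k$. This proves \eqref{eqn:claim} for $i<i'$. For $i=i'$, it shows that $u\equiv w\bmod\cJ$, where $w$ is an integral combination of the components of this fibre product.

Such cycles are finite over both factors, so their composition can be computed over the generic point of $C^{(k)}=C^k/\fS_k$. By Galois theory, they are identified with the $\fS_k$-homomorphisms between $M^\mu$ and $M^\nu$. This identification respects composition and the action on
$$H^{k,0}(X_\mu)=\Hom_{\fS_k}(M^\mu,U^{\otimes k}\otimes\mathrm{sgn}).$$
Both $\cI$ and $\cJ$ kill this space, the latter because a variety of dimension less than $k$ has no Hodge type $(p,q)$ with $p-q=k$. So $w$ kills it too. By Lemma \ref{lem:schur}, $w$ factors through symmetric products $X_\lambda$ of dimension $k$ with $\lambda_1>g$. By Lemma \ref{lem:large}, the identity of each such $\fh(X_\lambda)$ lies in $\cJ$. Hence $w\in\cJ$.
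\end{proof}

Consequently, orthogonal idempotents lift from $\cT/\cI$ to $\cT$, and a morphism which is invertible modulo $\cI$ is invertible.

\subsection{The realization functor}
The operators in the next proof are the divided power operators of Moonen--Polishchuk \cite{MP}, who use them to decompose integral Chow groups.

\begin{lemma}\label{lem:lambda}
There are objects $\Lambda_k\in\cT$, with cohomology $\ext^kV$ in degree $k$, such that in $\cT$
$$\fh(C^{(m)})\simeq\bigoplus_{j,k\ge0,\ j+k\le m}\Lambda_k(j),\qquad\fh(J)\simeq\bigoplus_{k=0}^{2g}\Lambda_k.$$
\end{lemma}

\begin{proof}
We may work modulo $\cI$. Identify homology with cohomology by Poincar\'e duality. Under addition of divisors, $\bigoplus_mH_*(C^{(m)},\QQ)=\QQ[t,u]\otimes\ext V_\QQ$, where $t=[x]$ and $u=[C]$. Multiplication by $t$ and by $u^b/b!=[C^{(b)}]$ is induced by tautological correspondences. So are the transposes $\partial_u$ and $\partial_t^b/b!$. The operator
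$$p=\Big(\sum_a(-t)^a\frac{\partial_t^a}{a!}\Big)\Big(\sum_b\frac{(-u)^b}{b!}\partial_u^b\Big)$$
is the self-adjoint projector onto $\ext V_\QQ$. Let $\Lambda_k$ be its image on $\fh(C^{(k)})$. Taylor's formula $1=\sum_{a,b}t^a\frac{u^b}{b!}\,p\,\frac{\partial_t^a}{a!}\partial_u^b$ gives the first decomposition.

The map $\pi_*\colon H^*(\Lambda_k)\to H_k(J)=\ext^kV$ is injective. It is onto because its source contains all products of $k$ classes in $H_1(C)$. By transposition, $p\pi^*\colon H^k(J)\to H^*(\Lambda_k)$ is bijective. The composites $p\pi^*\pi_*\colon\Lambda_k(g-k)\to\Lambda_{2g-k}$ are then bijective on cohomology too. Combining these maps gives morphisms in both directions between $\fh(J)$ and $\bigoplus\Lambda_k$ which are bijective on integral cohomology. Their composites are invertible by the Cayley--Hamilton theorem.
\end{proof}

Thus every $A\in\cT$ is a summand of a sum of twists of $\fh(J^s)$, for some $s$. By (R2), each $H^w(A)$ is a tilting lattice.

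\begin{theorem}\label{thm:full}
For $A,B\in\cT$, the map $\Hom_\cT(A,B)\to\bigoplus_w\Hom_G(H^w(A),H^w(B))$ is surjective.
\end{theorem}

\begin{proof}
It suffices to show that tautological correspondences of all degrees induce the whole ring $\End_G(H^*(J^s))$. They induce the generators listed in (R2). The projections come from Lemma \ref{lem:lambda}. The divided powers of the root operators of $\mathfrak{gl}_s$ are the homogeneous components of pullback by the automorphisms of $J^s$ that add one coordinate to another. Let $W_r=\pi_*[C^{(r)}]$, for $0\le r\le g$. By Poincar\'e's formula, the $r$-th divided powers of multiplication and contraction by $\theta$ are, up to sign, intersection with $W_{g-r}$ and Pontryagin product with $W_r$. All of these are tautological by Lemma \ref{lem:large}.

By (R2) and \eqref{eqn:basechange}, the subring so obtained surjects onto $\End_G(H^*(J^s))\otimes\FF_p$ for every $p$. Hence it is the whole ring.
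\end{proof}

\begin{corollary}\label{cor:classify}
Let $A,B\in\cT$.
\begin{enumerate}
\item There is a decomposition $A=\bigoplus_wA^w$ in $\cT$ with $H^*(A^w)=H^w(A)$.
\item If $H^w(A)\simeq H^w(B)$ as $G$-lattices for all $w$, then $A\simeq B$.
\item If $H^w(A,\QQ)\simeq H^w(B,\QQ)$ as representations of $G_\QQ$ for all $w$, then $A$ and $B$ are isomorphic with coefficients in any ring $R$ in which all but finitely many primes are invertible.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorems \ref{thm:nil} and \ref{thm:full}. For (3), Lemma \ref{lem:genus}(1) and Theorem \ref{thm:full} give $f\colon A\to B$ and $f'\colon B\to A$ whose two composites act on cohomology as an integer which is invertible in $R$. By Theorem \ref{thm:nil}, the composites are invertible over $R$.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
Let $d$ and $d'$ be coprime to $n$, and let $R$ be a commutative ring in which all but finitely many primes are invertible. Then $M(\cM(n,d))\simeq M(\cM(n,d'))$ in $\DM(\CC,R)$.
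\end{theorem}

To apply Corollary \ref{cor:classify}, we must show that the moduli spaces $F$ of \S\ref{sec:chains} have tautological motives. Knowing that $\fh(F)$ is a summand of a sum of symmetric products is not enough, since the idempotent has to be tautological. We control it by an integration formula.

\subsection{Integration over moduli of chains}
Let $S=F^r\times X$, with $X$ a symmetric product. Define $\cR(S)\subset\CH^*(S)$ as the subring generated by $\cR(X)$ and the Chern classes of all $\RG(W)$. Here $W$ runs over tensor products of the following bundles and their duals: the $\cE_j$ and $\det\cE_j$ from each copy of $F$, the $\cO(\cD_i)$, and line bundles on $C$.

\begin{proposition}\label{prop:integrate}
For $\alpha\in\cR(F\times S)$, there are finitely many symmetric products $Y$ and classes $\alpha_Y\in\cR(Y\times S)$ such that
$$\mathrm{pr}_{S*}\,\alpha=\sum_Y\mathrm{pr}_{S*}\,\alpha_Y\qquad\text{in }\CH^*(S).$$
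If $S=S_1\times S_2$ and $\alpha$ is a product of classes from $\cR(F\times S_1)$ and $\cR(F\times S_2)$, then each $\alpha_Y$ can be taken to be a sum of products of classes from $\cR(Y\times S_1)$ and $\cR(Y\times S_2)$.
\end{proposition}

For intersection numbers on $\cN(n,d)$, the transfer to a Quot scheme with many sections and the subsequent localization are due to Marian \cite{Mar} and Marian--Oprea \cite{MO}. We adapt their method to chains, to families, and to integer coefficients.

\begin{proof}
Stable chains $E'=(E'_0,\dots,E'_l)$ of given rank and degree form a bounded family; here we allow some $E'_j$ to vanish. By twisting, there is therefore $\mu_0$ such that $H^1(E')=0$ for every stable chain of rank at most $n$ and slope at least $\mu_0$. Twisting $\cE$ by a multiple of $x$, we may assume $d/n\ge\mu_0+1$. Put $\chi=d+n(1-g)$. Every stable chain $E'$ of rank $n'\le n$ and slope less than $d/n$ then satisfies
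\begin{equation}\label{eqn:h0}
n\,h^0(E')\le n'\chi-1.
\end{equation}
This is Riemann--Roch if the slope is at least $\mu_0$. Otherwise, embed $E'$ in a twist of slope in $[\mu_0,\mu_0+1)$.

\medskip\noindent\emph{Step 1: a tower of Quot schemes.}
Choose a large $N$ with $N\chi-1=mn$ for an integer $m$. Let $Q$ parametrize pairs $(E,s)$, where $E$ is any chain of the given type and $s_j\colon\cO^N\to E_j$ are maps such that each
$$(s_j,\phi_j)\colon\cO^N\oplus(E_{j-1}\otimes K^{-1})\to E_j$$
is generically surjective. We then say that $s$ \emph{generically generates} $E$. Dualizing exhibits $Q$ as a tower of relative Quot schemes, so $Q$ is projective. The torus $T=\Gm^{N(l+1)}$ acts by scaling the components of $s$; denote its basic characters by $t_a$.

For an effective divisor $D$, define $Q_D\supset Q$ in the same way, allowing $s_j$ and $\phi_j$ to have poles along $D$. Let $\Omega\subset Q_D$ be the open set on which all $E_j(D)$ and $E_{j-1}^\vee\otimes E_j\otimes K(D)$ have vanishing $H^1$. It contains $Q$ if $D$ is large. It is smooth, being open in a vector bundle over an open substack of a product of stacks of bundles. The polar parts form an invariant section of a $T$-equivariant vector bundle $\cV$ on $\Omega$, with zero scheme $Q$. Let $[Q]^\vir$ be its localized top Chern class. On $Q$ we have
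\begin{equation}\label{eqn:Tvir}
T_\Omega-\cV=\sum_j\RG\big(E_j^{\oplus N}+E_{j-1}^\vee\otimes E_j\otimes K-E_j^\vee\otimes E_j\big),
\end{equation}
which has rank $\dim F+mn$.

Let $P\to F$ be the bundle of lines in $\RG(\cE)^{\oplus N}$, of relative dimension $mn$. The locus $Q^\circ\subset Q$ where $E$ is stable is an open subscheme of $P$. It is smooth of the expected dimension, so $[Q]^\vir$ restricts to $[Q^\circ]$.

\medskip\noindent\emph{Step 2: comparison with $F$.}
Fix an expression of $\alpha$ as a polynomial in the generators of $\cR(F\times S)$. Substituting $\overline E$ for $\cE$ gives an operational class $\alpha(\overline E)$ on $Q\times S$. Choose distinct points $x_1,\dots,x_m\in C$, and put $\Theta=\prod_bc_n(E|_{x_b})$. We claim that
\begin{equation}\label{eqn:compare}
\mathrm{pr}_{S*}\,\alpha=\mathrm{pr}_{S*}\big(\alpha(\overline E)\cdot\Theta\cap([Q]^\vir\times[S])\big).
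\end{equation}

Trivialize $K$ at the $x_b$. A collection $c$ of vectors $c_{bij}\in\CC^N$ defines a section $\sigma_c$ of $\bigoplus_bE|_{x_b}$, with components $\sum_{i\le j}\phi^{j-i}s_i(c_{bij})\in E_j|_{x_b}$. We first show, for large $N$ and general $c$:
\begin{enumerate}
\item[$(*)$] There is no stable chain $E'$ of rank $n'\le n$ and slope less than $d/n$ which is generically generated by some $s'$ with $\sigma_c(E',s')=0$.
\end{enumerate}
Each $E'_j$ is generically generated by copies of $K^{-i}$ with $0\le i\le l$, so its degree is bounded below. Hence the possible chains $E'$ lie in a bounded family independent of $N$. Taking determinants shows that the number of points at which $s'$ fails to generate $E'$ is also bounded independently of $N$. So for some constant $B$, by \eqref{eqn:h0}, the pairs $(E',s')$ are parametrized by a scheme of dimension at most $B+N(n'\chi-1)/n$. For each pair, the equation $\sigma_c=0$ imposes at least $(m-B)n'$ independent linear conditions on $c$. The second number exceeds the first by $N/n-O(1)$. This proves $(*)$.

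An unstable chain has a stable quotient of smaller slope. So by $(*)$, the zeros of $\sigma_c$ on $Q$ lie in $Q^\circ$. At a point of $P\setminus Q^\circ$, the saturation of the subchain generated by $s$ is nonzero and of smaller rank. It has slope less than $d/n$, hence so does one of its stable quotients. So by $(*)$, the zeros of $\sigma_c$ on $P$ also lie in $Q^\circ$.

Therefore $\Theta\cap[Q]^\vir$ and $\Theta\cap[P]$ are pushed forward from the same class on the common zero scheme. On $P$ we have $E=\cE\otimes\cO(1)$. Thus $\overline E=\cE$, and $\Theta$ is monic of degree $mn$ in $c_1(\cO(1))$, so it pushes forward to $[F]$. This proves \eqref{eqn:compare}.

\medskip\noindent\emph{Step 3: localization over $\ZZ$.}
We follow Graber--Pandharipande \cite{GP}, but invert only $\varpi=\prod_{a\ne b}(t_a-t_b)$. On $Q_D$, each $E_j^\vee$ is a subsheaf of a fixed sum of line bundles with distinct weights $t_a$. Taking sections of a large twist gives an injective equivariant map from $Q_D$ to a product of Grassmannians. The coordinates on the standard charts have weights $t_a-t_b$. So $\Omega\setminus\Omega^T$ is covered by finitely many invariant open sets, each carrying an invertible function of weight $t_a-t_b$ with $a\neq b$. By the localization sequence, a power of $\varpi$ kills its equivariant Chow groups.

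Hence, after inverting $\varpi$, the class $[\Omega]$ is pushed forward from $\Omega^T$. By the self-intersection formula it is the pushforward of $1/e(T_\Omega^{\rm mov})$, where $e$ is the equivariant Euler class and ${\rm mov}$ denotes the part of nonzero weight. Let $\iota\colon Q^T\to Q$ be the inclusion. Applying the localized top Chern class of $\cV$ gives
\begin{equation}\label{eqn:loc}
[Q]^\vir=\iota_*\frac{[Q^T]^\vir}{e\big((T_\Omega-\cV)^{\rm mov}\big)}\qquad\text{in }\CH_*^T(Q)[\varpi^{-1}],
\end{equation}
where $[Q^T]^\vir$ is defined by the fixed part of $\cV$ on $\Omega^T$.

On $Q^T$, each $E_j$ is a sum of line bundles $L_{j,a}$ of distinct weights. Each $L_{j,a}$ receives a nonzero map from $\cO$ or from $L_{j-1,a}\otimes K^{-1}$, and the divisors $D_{j,a}$ of these maps determine the pair $(E,s)$. So $Q^T$ is a disjoint union of symmetric products $Y$, on which the $L_{j,a}$ have the form of Proposition \ref{prop:taut}(2). The fixed part of \eqref{eqn:Tvir} is $\sum\RG(\cO(\cD_{j,a})-\cO)$, of rank $\dim Y$. Thus $[Q^T]^\vir=[Q^T]$.

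Lift the right side of \eqref{eqn:compare} to $\CH^*_T(S)=\CH^*(S)[t]$ and substitute \eqref{eqn:loc}. We get a sum of pushforwards of elements of $\cR(Y\times S)\otimes\ZZ[t][\varpi^{-1}]$. Expand elements of $\ZZ[t][\varpi^{-1}]$ in the region $|t_1|\gg|t_2|\gg\cdots$. The expansions have integer coefficients, so taking the constant term is an additive map to $\ZZ$ which extends evaluation at $t=0$. Applying it gives the classes $\alpha_Y$. The last assertion holds because the substitution $\alpha\mapsto\alpha(\overline E)|_Y$ is multiplicative, and all other factors come from $Y$.
\end{proof}

\begin{theorem}\label{thm:chains}
The motive $\fh(F)$ belongs to $\cT$, in such a way that all classes in the rings $\cR(F^r\times X)$ define morphisms in $\cT$. In particular, $\fh(\cN(n,d))$ and $\fh(\cM(n,d))$ belong to $\cT$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:diagonal}, $[\Delta_F]\in\cR(F\times F)$. Apply Proposition \ref{prop:integrate} to the middle factor in $\Delta_F=\Delta_F\circ\Delta_F$. This gives a finite sum $A$ of twists of symmetric products $Y$, and maps $a\colon\fh(F)\to A$ and $b\colon A\to\fh(F)$ with entries in the rings $\cR(F\times Y)$, such that $ba=1$. The idempotent $ab$ is obtained by integrating over $F$, so it is tautological by Propositions \ref{prop:integrate} and \ref{prop:taut}(1). Its image is $\fh(F)$.

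More generally, compose a class in $\cR(F^r\times X)$ with $a$ or $b$ in each copy of $F$. Proposition \ref{prop:integrate} replaces these copies one at a time by symmetric products, so the result is tautological. The last assertion follows from \eqref{eqn:BB}.
\end{proof}

\subsection{Comparison of characters}

\begin{lemma}\label{lem:character}
\begin{enumerate}
\item The isomorphism class of $H^w(F,\QQ)$ as a representation of $\Sp_{2g}$ depends only on $g$, $w$ and the type of $F$.
\item If $C$ is very general and $A,B\in\cT$, then every morphism of Hodge structures $H^w(A,\QQ)\to H^w(B,\QQ)$ is $G$-equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The small diagonal lies in $\cR(F^3)$, so $G$ acts on $H^*(F,\QQ)$ by ring automorphisms. On $F\times C^{(1)}$, the bundle $\cE_j$ has class $\RG(\cE_j)-\RG(\cE_j(-\cD))$, so $\mathrm{ch}(\cE_j)$ is $G$-invariant. The K\"unneth components of the $\mathrm{ch}(\cE_j)$ generate $H^*(F,\QQ)$, by Lemma \ref{lem:diagonal} and Grothendieck--Riemann--Roch. These properties determine the action from topological data. The data are locally constant as $(C,x)$ varies in its connected moduli space, which proves (1).

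The Hodge structure on $H^w(A,\QQ)$ has weight $w$, and its circle action is induced from that on $V_{\mathbb R}$ through $G$. For very general $C$, the Hodge group of $V_\QQ$ is $G_\QQ$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:chains}, the motives $\fh(\cM(n,d))$ and $\fh(\cM(n,d'))$ lie in $\cT$. By \eqref{eqn:HP}, their rational Hodge structures are isomorphic. By Lemma \ref{lem:character}, their rational cohomology groups are isomorphic as representations of $G_\QQ$, first for a very general curve and then for every curve. Apply Corollary \ref{cor:classify}(3).
\end{proof}

\section{Applications}

\subsection{Fixed determinant}\label{sec:fixeddet}
Write $\cN=\cN(n,d)$ and $\iota\colon\cN_L=\cN_L(n)\hookrightarrow\cN$. Identify $\Pic^d(C)$ with $J$ so that $L$ is the origin. Lemma \ref{lem:diagonal} does not apply to $\cN_L$, since its diagonal has the wrong codimension. We recover its motive from that of $\cN$.

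\begin{lemma}\label{lem:split}
The morphism of integral Chow motives $\iota^*\colon\fh(\cN)\to\fh(\cN_L)$ has a section.
\end{lemma}

\begin{proof}
We must extend $[\Delta_{\cN_L}]$ to $\cN\times\cN_L$. We may take $d$ large. Let $\Div$ be the smooth projective variety of subsheaves $E^\vee\subset\cO^n$ of colength $d$. A subscript $L$ will denote the fibre of the determinant map.

The Bia{\l}ynicki-Birula cells $W$ of $\Div$ are affine bundles over the varieties $\prod_{i=1}^nC^{(d_i)}$ with $\sum d_i=d$; see \cite{BGL}. Some $d_i$ exceeds $2g-2$, so this product is a projective bundle over $\prod_{j\ne i}C^{(d_j)}\times\Pic^d(C)$. Hence the Gysin restriction $\CH_*(W\times\cN_L)\to\CH_*(W_L\times\cN_L)$ is onto. By the localization sequence, the same holds with $W$ replaced by $\Div$, and then by the open subset $\Div^\circ$ on which $E$ is stable.

The variety $\Div^\circ$ is open in the bundle $P\to\cN$ of lines in $\RG(\cE)^{\oplus n}$. Fix $m>\dim\cN_L$ points of $C$. For large $d$, the space $H^0(E)$ surjects onto the sum of the fibres of $E$ at these points. So the complement of $\Div^\circ$ has codimension at least $m$ in each fibre of $P$. It follows that the pullback of $[\Delta_{\cN_L}]$ to $P_L\times\cN_L$ extends to $P\times\cN_L$. Multiply the extension by $c_1(\cO(1))^{\dim P-\dim\cN}$ and push forward to $\cN\times\cN_L$.
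\end{proof}

\begin{theorem}\label{thm:fixeddet}
The motive $\fh(\cN_L)$ belongs to $\cT$, and $\fh(\cN)\simeq\fh(J)\otimes\fh(\cN_L)$ in $\cT$. Both $\cN$ and $\cN_L$ have Chow--K\"unneth decompositions with integer coefficients.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:chains}, the product on $\fh(\cN)$ and the map $\det^*\colon\fh(J)\to\fh(\cN)$ are morphisms in $\cT$. By Lemma \ref{lem:split} and the Leray--Hirsch theorem, $H=H^*(\cN)$ is free over $\ext V$, and $\overline H=H/VH$ is the torsion-free ring $H^*(\cN_L)$. Thus $\overline H$ is a graded $G$-lattice. It is self-dual by Poincar\'e duality.

Work modulo a prime $p$. The kernel $I^w$ of $H^w\to\overline H^w$ has a filtration with quotients $\ext^iV\otimes\overline H^{w-i}$, for $i\ge1$. Since $H^w$ is tilting, (R1) and induction on $w$ show that $I^w$ and $\overline H^w$ have good filtrations. By self-duality $\overline H$ is tilting, and so $\Ext^1_G(\overline H^w,I^w)=0$. By \eqref{eqn:basechange}, the map of lattices $\Hom_G(\overline H^w,H^w)\to\End_G(\overline H^w)$ is therefore onto modulo every $p$. Hence $H\to\overline H$ has an equivariant section over $\ZZ$.

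By Theorems \ref{thm:nil} and \ref{thm:full}, the image of this section is the cohomology of a summand $A\subset\fh(\cN)$ in $\cT$. The product map $\fh(J)\otimes A\to\fh(\cN)$ is a morphism in $\cT$ which is bijective on cohomology, so it is an isomorphism. It intertwines multiplication by the origin $[0]\in\CH^g(J)$ with multiplication by $[\cN_L]$, which is $\iota_*\iota^*$.

Therefore $\iota_*\iota^*\colon\fh(\cN)(g)\to\fh(\cN)$ is a split surjection onto $A(g)$ followed by a split injection. By Lemma \ref{lem:split} and its transpose, it is also a split surjection onto $\fh(\cN_L)(g)$ followed by a split injection. Such a factorization is unique, so $\fh(\cN_L)\simeq A$. The last assertion is Corollary \ref{cor:classify}(1).
\end{proof}

It follows that the character of $H^w(\cN_L,\QQ)$ is also independent of the curve.

\subsection{Ranks two and three}\label{sec:lowrank}

\begin{corollary}\label{cor:rank2}
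For $L$ of odd degree, \eqref{eqn:rank2} holds for integral Chow motives. In particular, for every $r$,
$$\CH^r(\cN_L(2))\simeq\CH^{r-g+1}(C^{(g-1)})\oplus\bigoplus_{i=0}^{g-2}\Big(\CH^{r-i}(C^{(i)})\oplus\CH^{r-3g+3+2i}(C^{(i)})\Big).$$
\end{corollary}

\begin{proof}
Let $B$ be the right side of \eqref{eqn:rank2}. The formula holds with rational coefficients \cite[Theorem 4.3]{FHP1}. By Lemma \ref{lem:character}, the two sides therefore have the same graded character.

By Lemma \ref{lem:lambda}, $B$ is a sum of motives $\Lambda_k(j)$ with $k\le g-1$. The terms $\fh(C^{(i)})(i)$ with $i\le g-1$ contribute exactly the twists $k\le j\le2g-2-k$. For $k\le g-2$, the remaining terms contribute exactly the twists $g+1\le j\le3g-3-2k$. So $\Lambda_k(j)$ occurs if and only if $k\le j\le3g-3-2k$. In particular, if $\Lambda_k(j)$ occurs and $k\ge2$, then so does $\Lambda_{k-2}(j+1)$, which lies in the same cohomological degree.

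Thus each $H^w(B)$ satisfies the hypothesis of Lemma \ref{lem:genus}(2), and $H^w(\cN_L(2))\simeq H^w(B)$ as $G$-lattices. Apply Corollary \ref{cor:classify}(2).
\end{proof}

\begin{corollary}
Let $\deg L$ be prime to $3$, and let $R$ be as in Theorem \ref{thm:main}. Write $\fh_{a,b}=\fh(C^{(a)}\times C^{(b)})$. With coefficients in $R$,
$$\fh(\cN_L(3))\simeq\fh_{g-1,g-1}(3g-3)\oplus\bigoplus_{a,b}\Big(\fh_{a,b}(a+2b)\oplus\fh_{a,b}(8g-8-2a-3b)\Big),$$
where the sum is over $a,b\geq 0$ with $a+b<2g-2$, or with $a+b=2g-2$ and $a<g-1$.
\end{corollary}

\begin{proof}
The rational formula is \cite[Theorem 1.1]{FHP2}, based on \cite{GL}. Apply Theorem \ref{thm:fixeddet}, Lemma \ref{lem:character} and Corollary \ref{cor:classify}(3).
\end{proof}

\subsection*{Further questions}
\begin{enumerate}
\item Does Theorem \ref{thm:main} hold for $R=\ZZ$? By Corollary \ref{cor:classify}(2), it would suffice to show that the $G$-lattices $H^w(\cM(n,d))$ and $H^w(\cM(n,d'))$, which agree at every prime, are isomorphic. The method of Lemma \ref{lem:genus}(2) needs more information about their multiplicities than we have.
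\item Motivic mirror symmetry for $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ \cite{HP2} involves Prym varieties of cyclic covers of $C$. Is there a version of $\cT$ which contains their motives?
\end{enumerate}

\begin{thebibliography}{DHKSV}

\bibitem[AR]{AR} A. M. Adamovich and G. L. Rybnikov, \emph{Tilting modules for classical groups and Howe duality in positive characteristic}, Transform. Groups 1 (1996), 1--34.

\bibitem[AGS]{AGS} L. \'Alvarez-C\'onsul, O. Garc\'ia-Prada and A. Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int. Math. Res. Pap. (2006).

\bibitem[dB]{dB} S. del Ba\~no, \emph{On the Chow motive of some moduli spaces}, J. Reine Angew. Math. 532 (2001), 105--132.

\bibitem[Be]{Be} A. Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in Geometry and Analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 37--40.

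\bibitem[BGM]{BGM} P. Belmans, S. Galkin and S. Mukhopadhyay, \emph{Decompositions of moduli spaces of vector bundles and graph potentials}, Forum Math. Sigma 11 (2023).

\bibitem[BGL]{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994), 641--672.

\bibitem[DHKSV]{DHKSV} B. Davison, L. Hennecart, T. Kinjo, O. Schiffmann and E. Vasserot, \emph{Hecke operators on symplectic surfaces and $\chi$-independence}, arXiv:2607.01355.

\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem[FHP1]{FHP1} L. Fu, V. Hoskins and S. Pepin Lehalleur, \emph{Motives of moduli spaces of bundles on curves via variation of stability and flips}, J. London Math. Soc. 108 (2023).

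\bibitem[FHP2]{FHP2} L. Fu, V. Hoskins and S. Pepin Lehalleur, \emph{Motives of moduli spaces of rank 3 vector bundles and Higgs bundles on a curve}, arXiv:2102.07546.

\bibitem[GL]{GL} T. G\'omez and K.-S. Lee, \emph{Motivic decompositions of moduli spaces of vector bundles on curves}, arXiv:2007.06067.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[Gr]{Gr} J. A. Green, \emph{Combinatorics and the Schur algebra}, J. Pure Appl. Algebra 88 (1993), 89--106.

\bibitem[GS]{GS} M. Groechenig and S. Shen, \emph{Complex $K$-theory of moduli spaces of Higgs bundles}, arXiv:2212.10695.

\bibitem[GWZ]{GWZ} M. Groechenig, D. Wyss and P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020), 505--596.

\bibitem[HP1]{HP1} V. Hoskins and S. Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli space of Higgs bundles on a curve}, Selecta Math. 27 (2021); arXiv:1910.04440.

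\bibitem[HP2]{HP2} V. Hoskins and S. Pepin Lehalleur, \emph{Motivic mirror symmetry and $\chi$-independence for Higgs bundles in arbitrary characteristic}, arXiv:2205.15393.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ji]{Ji} Q. Jiang, \emph{On the Chow theory of projectivizations}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[Ki]{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005), 173--201.

\bibitem[Lee]{Lee} K.-S. Lee, \emph{Remarks on motives of moduli spaces of rank 2 vector bundles on curves}, arXiv:1806.11101.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962), 319--343.

\bibitem[Mar]{Mar} A. Marian, \emph{On the intersection theory of Quot schemes and moduli of bundles with sections}, arXiv:math/0601275.

\bibitem[MO]{MO} A. Marian and D. Oprea, \emph{Virtual intersections on the Quot scheme and Vafa--Intriligator formulas}, Duke Math. J. 136 (2007), 81--113.

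\bibitem[Me]{Me} A. Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. 221 (2020), 301--327.

\bibitem[MP]{MP} B. Moonen and A. Polishchuk, \emph{Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves. II}, J. Inst. Math. Jussieu 9 (2010), 799--846.

\bibitem[OS]{OS} P. O'Sullivan, \emph{Algebraic cycles on an abelian variety}, J. Reine Angew. Math. 654 (2011), 1--81.

\bibitem[To]{To} B. Totaro, \emph{Group Cohomology and Algebraic Cycles}, Cambridge Tracts in Math. 204, Cambridge Univ. Press, 2014.

\end{thebibliography}
\end{document}
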